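# Balanced episturmian words in three comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paquin and Vuillon classified the balanced episturmian words on three or more letters, and deduced Fraenkel's conjecture for this class. We prove their theorem directly from the definitions by comparing three pairs of factors. The idea is to test repetitions in the directive sequence against the letter that appears last. We also prove the converse and the corollaries, and restore a boundary case missing from the original statement.

## 1. Introduction

### Definitions and statement

All alphabets are finite. We write $|w|$ for the length of a word $w$, $|w|_a$ for its number of letters $a$, $\tilde w$ for its reversal, and $w^\omega$ for $www\cdots$. An infinite word is *balanced in the letter $a$* if $\bigl||v|_a-|w|_a\bigr|\le 1$ for all factors $v,w$ of equal length. It is *balanced* if it is balanced in every letter. A *shift* of an infinite word is obtained by deleting a finite prefix.

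Let $w^{(+)}$ be the shortest palindrome beginning with $w$ [1]. Given a sequence of letters $\Delta=x_1x_2\cdots$, put
$$u_1=\varepsilon,\qquad u_{i+1}=(u_ix_i)^{(+)},$$
where $\varepsilon$ is the empty word. The infinite word $s$ having every $u_i$ as a prefix is the *standard episturmian word* with *directive sequence* $\Delta$. A word is *episturmian* if it has the same factors as a standard episturmian word. These notions are due to Droubay, Justin and Pirillo [2], and are Definitions 2.1 and 2.2 of [8].

**Theorem.** *Let $s$ be a standard episturmian word with exactly $k\ge3$ letters, named $1,\dots,k$ in order of first appearance in $\Delta$. Then $s$ is balanced if and only if $\Delta$ is one of the following:*

- **(a)** $1^n\,2\,3\cdots(k-1)\,k^\omega$, *with $n\ge1$;*
- **(b)** $1\,2\cdots r\;1\;(r+1)\cdots(k-1)\,k^\omega$, *with $2\le r\le k-1$;*
- **(c)** $1\,2\cdots k\;1^\omega$.

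In (b), the block $(r+1)\cdots(k-1)$ is empty when $r=k-1$.

Define the Fraenkel words by $F_1=1$ and $F_c=F_{c-1}\,c\,F_{c-1}$.

**Corollary.** *Every balanced episturmian word with $k\ge3$ letters is periodic and, up to renaming the letters, is a shift of a word in the Theorem. If its letter frequencies are pairwise distinct, it is a shift of $F_k^\omega$, again up to renaming.*

The last assertion is Fraenkel's conjecture for episturmian words.

### Previous work

The classification and the Corollary are due to Paquin and Vuillon [8, Theorems 3.13 and 3.19]; see also the survey [4, §7.5]. Our numbering and comments refer to the November 2006 arXiv version of [8]. Their proof that balance forces (a), (b) or (c) branches on the first repeated letter of $\Delta$, and then on later repetitions. It takes three lemmas and four propositions, which together make fourteen comparisons of factors. They sketch the converse in a remark, using a result of Hubert [6] and the known balance of $F_k^\omega$, which goes back to Fraenkel [3].

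Glen, Justin, Widmer and Zamboni [5, §5] classified the recurrent balanced *weakly rich* words, that is, those in which consecutive occurrences of any letter enclose a palindrome. On three or more letters these are exactly the balanced episturmian words. This more general result gives a second route to the classification. That route requires showing that episturmian words are weakly rich, classifying the larger class, and then translating back to directive sequences.

A recent preprint of Tan and Zhang [9] gives a proof of Fraenkel's conjecture in full, using Fourier analysis and three exact finite verifications. It concerns distinct frequencies, so it does not give the classification.

### What is new

The contribution is the proof in Section 3. It replaces the seven statements and fourteen comparisons of [8] by three comparisons. It needs no morphisms, return words, richness or induction on the alphabet. Its only input is the elementary lemma of Section 2, which we prove.

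The simplification comes from Step 1. Since $k$ is the last letter to appear, $uku$ is a factor for every palindromic prefix $u$ not containing $k$. A suitably placed window in $uku$ rules out almost all repetitions in $\Delta$ at once, whichever letter repeats and however the repetitions interleave. Only the later occurrences of $1$ and $k$ remain to be settled. Particular positions of this window, and comparisons of the kinds used in Steps 2 and 3, occur among the cases of [8].

Sections 4 and 5 prove the converse and the Corollary. No proof below depends on a cited result.

## 2. Palindromic closure

If $|t|\le|w|$, then $wt$ is a palindrome exactly when $w=\tilde t q$ with $q$ a palindrome. Hence $w^{(+)}=w\tilde p$, where $w=pq$ and $q$ is the longest palindromic suffix of $w$. In particular, the letters occurring in $u_i$ are $x_1,\dots,x_{i-1}$. Also, for $i\le j$, the palindrome $u_i$ is both a prefix and a suffix of $u_j$.

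The following facts are standard; see [2, 7].

**Lemma.**

1. *If $i<j$, then $x_iu_ix_j$ is a factor of $s$.*
2. *If $x_j\notin\{x_1,\dots,x_{j-1}\}$, then $u_{j+1}=u_jx_ju_j$.*
3. *Otherwise, let $i<j$ be the largest index with $x_i=x_j$, and write $u_j=u_iv$. Then $u_{j+1}=u_jv$.*

*Proof.* For $i<j$, the palindrome $u_j$ begins with $u_ix_i$, so it ends with $x_iu_i$. It is followed in $s$ by $x_j$. This proves (1).

Put $x=x_j$. The palindromic suffixes of $u_jx$ other than $x$ are the words $xpx$, where $p$ is a palindrome and $px$ is a prefix of $u_j$. Every palindromic prefix of $s$ is some $u_i$, because by the minimality of $u_{i+1}$ none has length strictly between $|u_i|$ and $|u_{i+1}|$. So these suffixes are the words $xu_ix$ with $i<j$ and $x_i=x$.

In case (2), the longest palindromic suffix of $u_jx$ is therefore $x$, and the closure is $u_jxu_j$. In case (3), it is $xu_ix$. Writing $v=xz$, we have $u_jx=\tilde z\cdot xu_ix$, and the closure is $u_jxz=u_jv$. ∎

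## 3. Proof of the classification

Suppose that $s$ is balanced. Write $\Delta=1^n2\cdots$, and let $x_m$ be the first $k$ in $\Delta$. Since $k\ge 3$, we have $m\ge n+2$. By Lemma (2), $u_mku_m$ is a factor of $s$. Hence
$$u_i\,k\,u_i\ \text{ is a factor of } s \text{ for every } i\le m. \tag{$*$}$$

**Step 1. If $n<i<m$, the letter $a=x_i$ does not occur in $\Delta$ after position $i$.**

The word $x_1\cdots x_i$ contains both $1$ and $2$, so $u_i$ contains a letter $b\neq a$. Write $u_i=pbq$. By $(*)$, $pbq\,k\,pbq$ is a factor, and hence so is $bqkpb$. If $a$ occurred later in $\Delta$, then $au_ia$ would be a factor by Lemma (1). But
$$a\,p\,b\,q\,a\qquad\text{and}\qquad b\,q\,k\,p\,b$$
have the same length, and the first has two more $a$'s because $a\ne b,k$. This contradicts balance, and proves the claim.

Consequently
$$\Delta=1^n\,w\,k\,\Delta',\qquad \Delta'\in\{1,k\}^\omega,$$
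where $w=x_{n+1}\cdots x_{m-1}$ has no repeated letter and shares no letter with $\Delta'$. Thus $w$ is $23\cdots(k-1)$, possibly with a single $1$ inserted after one of its letters. If $1$ occurs in neither $w$ nor $\Delta'$, we have **(a)**. Otherwise, let $j>n$ be the least index with $x_j=1$.

**Step 2. The word $u_j12$ is a prefix of $s$, and $n=1$.**

Since $u_n=1^{n-1}$, the word $u_j$ begins with $1^n2=u_n12$. By Lemma (3) with $i=n$, the word $u_j12$ is a prefix of $s$. The palindrome $u_j$ ends with $21^n$, so $21^{n+1}2$ is a factor. By $(*)$ with $i=n+1$, so is $1^nk1^n$. If $n\ge2$, the factors
$$2\,1^{n+1}\,2\qquad\text{and}\qquad 1^n\,k\,11$$
violate balance in the letter $2$. Hence $n=1$.

If $j<m$, then $w$ contains $1$, so $\Delta'=k^\omega$ and we have **(b)**.

**Step 3. If $j>m$, then $k$ does not occur in $\Delta'$.**

Here $u_j12$ ends with $u_m12$, which contains no $k$. If $k$ occurred in $\Delta'$, then $ku_mk$ would be a factor by Lemma (1), and
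$$k\,u_m\,k\qquad\text{and}\qquad u_m\,12$$
would violate balance in the letter $k$.

So in this last case $w=23\cdots(k-1)$ and $\Delta'=1^\omega$, and we have **(c)**. ∎

## 4. Proof of the converse

We follow the outline of [8, Remark 3.14], replacing the results quoted there by direct counting.

**The words.** If $\Delta$ is constant from position $i$ onwards and $u_{i+1}=u_iv$, then repeated use of Lemma (3) gives $s=u_iv^\omega$.

In family (c), the Lemma gives $u_{k+1}=F_k$ and $u_{k+2}=F_kF_k$. Hence $s=F_k^\omega$.

In family (a), put $r=1$ and $P_r=1^n$. In family (b), put $P_r=F_rF_r$. In both families, $P_r$ is the word $u_i$ at the first index $i$ with $x_i=r+1$. By Lemma (2), the next palindromic prefixes are $P_c=P_{c-1}\,c\,P_{c-1}$ for $r<c\le k$. Therefore
$$s=(P_{k-1}\,k)^\omega. \tag{A}$$
Let $\#$ be a new symbol. For $r\le c<k$,
$$\text{replacing all letters greater than } c \text{ by } \# \text{ turns } s \text{ into } (P_c\,\#)^\omega. \tag{B}$$
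For $c=k-1$ this is (A). To pass from $c$ to $c-1$, note that $P_c\#=P_{c-1}\,c\,P_{c-1}\#$ becomes $(P_{c-1}\#)^2$.

Call a letter *regular with period $d$* if its positions form one residue class modulo $d$. A factor of length $L$ then contains it $\lfloor L/d\rfloor$ or $\lceil L/d\rceil$ times, so the word is balanced in that letter. In families (a) and (b), every letter greater than $r$ is regular, because $k$ occurs once in $P_{k-1}k$, and $c$ occurs once in $P_c\#$ for $r<c<k$.

**Family (a).** Only the letter $1$ remains. By (B), its positions are the complement of those of the regular symbol $\#$ in $(1^n\#)^\omega$. So $s$ is balanced.

**Family (c).** Apply (B) to family (a) with $n=1$ and $k+1$ letters, where $P_c=F_c$. It shows that every letter $c\le k$ is regular in $(F_k\#)^\omega$. Fix $c$ and let $d$ be its period.

The word $(F_k\#)^\omega$ arises from $F_k^\omega$ by attaching $\#$ after every $N$th letter, where $N=|F_k|$. Any factor of $F_k^\omega$ of length $L$ thereby becomes a factor of length $M$ or $M+1$, where $M=L+\lfloor L/N\rfloor$. Its number of $c$'s is unchanged, and so lies between
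$$\lfloor M/d\rfloor\qquad\text{and}\qquad\lceil (M+1)/d\rceil=\lfloor M/d\rfloor+1.$$
Hence $F_k^\omega$ is balanced.

**Family (b).** Only the letters $1,\dots,r$ remain. By (B), they have the same positions in $s$ as in $(F_rF_r\,(r+1))^\omega$. This word is a shift of $(F_r\,(r+1)\,F_r)^\omega=F_{r+1}^\omega$, which we have just shown to be balanced. ∎

## 5. Proof of the Corollary

Let $t$ be a balanced episturmian word with $k\ge3$ letters, and let $s$ be a standard episturmian word with the same factors. Then $s$ is balanced. After renaming the letters, it belongs to one of the three families, and Section 4 gives $s=v^\omega$ for some word $v$.

Every factor of length $|v|+1$ begins and ends with the same letter, so $t$ has period $|v|$. The prefix of $t$ of length $|v|$ occurs in $s$, so $t$ is a shift of $s$.

Now suppose that the letter frequencies are pairwise distinct. In family (a), and in family (b) with $r\le k-2$, formula (A) reads
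$$s=\bigl(P_{k-2}\,(k-1)\,P_{k-2}\,k\bigr)^\omega .$$
Here $k-1$ and $k$ have the same frequency, so these cases are excluded. In family (b) with $r=k-1$, the word $s=(F_{k-1}F_{k-1}k)^\omega$ is a shift of $F_k^\omega$. In family (c), $s=F_k^\omega$. ∎

The frequencies in $F_k^\omega$ are indeed distinct: that of $c$ is $2^{k-c}/(2^k-1)$. The Theorem also shows that no Arnoux–Rauzy word on three or more letters is balanced, since for those words every letter occurs infinitely often in $\Delta$.

## 6. Two remarks

**The boundary case.** In our notation, family (b) of [8, Theorem 3.13] is stated with $1\le r\le k-2$. The value $r=1$ duplicates family (a) with $n=2$. The value $r=k-1$, which [8, Proposition 3.11] allows, must be added. For example, $\Delta=1213^\omega$ gives the balanced word $(1211213)^\omega$. This standard word has no other directive sequence, since $x_i$ is always the letter following the prefix $u_i$. The added words are shifts of $F_k^\omega$, so the classification up to shift is unaffected.

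**Short witnesses.** Section 3 compares only factors of length at most $|u_m|+2$, and the first $k$ in $s$ is at position $h=|u_m|+1$. Together with the converse, this proves slightly more than the Theorem: if a standard episturmian word on $k\ge3$ letters is unbalanced, then two factors of length at most $h+1$ already show it.
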